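\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks,linkcolor=black,citecolor=black]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\setlist[enumerate]{leftmargin=*,itemsep=0pt,topsep=2pt}
\renewcommand{\bibsection}{}

\title{Quantal Response Equilibrium with a Continuum of Types:\\
A Short Proof by Reweighting Logit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Friedman and Gon\c{c}alves characterize the quantal response equilibria (QRE) of
binary-action games with a continuum of types. We give a short, self-contained
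proof in which one elementary lemma delivers both directions. To rationalize a
strategy, we plot it against the logit response to it and join the ends of the
curve to the corners of the unit square. The resulting graph rescales logit
choice probabilities, and the rescaled rule inherits the regularity axioms. Any
regular response function can take the place of logit, and a reflection covers
symmetric QRE. Responsiveness is understood as strict monotonicity; we show that
the characterization fails if it is read as a condition on derivatives.

\medskip\noindent
\textbf{Keywords:} quantal response; Bayesian games; logit; nonparametric analysis.\\
\textbf{JEL Classifications:} C44, C72.
\end{abstract}

\section{Introduction}

In a quantal response equilibrium (QRE) \citep{McKelvey1995}, players favor better
actions without always choosing the best one, and they correctly anticipate one
another's errors. For binary-action games with a continuum of types,
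\citet{FG2024}, henceforth FG, determine which strategies are equilibria for
\emph{some} regular response function. These are the continuous, strictly
increasing, interior strategies that cross one-half at an interior type who is
indifferent between the actions. This is their main result, Theorem~1.

In this paper, we prove that theorem from two observations. First, every regular
response to an increasing strategy has the same shape: it is continuous, strictly
increasing, and interior, and it equals one-half exactly at indifference. An
equilibrium is a response to itself, which leads to necessity. Second, two curves
of this shape that cross one-half at the same type differ only by a rescaling of
probabilities, and such rescalings preserve regularity. A candidate strategy and
the logit response to it are two such curves, which gives sufficiency.

The original proof is not long, so we should say what is gained. FG argue the two
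directions separately. For necessity, they prove continuity, weak monotonicity,
and strict monotonicity in turn, in an appendix. For sufficiency, they build a
response function from scratch on an interval of payoff differences and then
continue it to the real line, leaving the continuation and the check of the axioms
to the reader. Here a single lemma, with a proof of a few lines, serves both
directions. The continuation consists of two line segments, and the axioms are
inherited from logit. The argument also gives more than the original statement:
the rescalings of \emph{any one} regular response function generate all QRE.

Two points concern scope. First, FG state responsiveness with partial derivatives,
but the function they construct is only continuous and strictly monotone. We adopt
the monotone reading, which is the one their proof uses. Under the derivative
reading the theorem is false (Appendix~\ref{app:derivatives}). Second, FG also
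consider whether an equilibrium exists for each fixed response function. That
question is not part of the characterization, and we neither use nor reprove their
answer.

Section~\ref{sec:main} sets out the model and proves the characterization,
followed by FG's companion results on symmetric QRE and identification.
Section~\ref{sec:conclusion} offers closing remarks.

\subsection{Related literature}

The regularity axioms come from \citet{Goeree2005}, the treatment of types as
separate agents from \citet{McKelvey1998}, and symmetric QRE from \citet{FM2022}.
For finite games, \citet{GoereeLouis2021} and \citet{VelezBrown2018} describe the
set of regular QRE through ordinal comparisons of probabilities and payoffs. Velez
and Brown rationalize a given profile by fitting control costs at finitely many
points, a finite counterpart of the interpolation below.

The closest work is FG, whose proof is the only earlier one we know. Theorems
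\ref{thm:qre}--\ref{thm:id} are theirs, apart from the last sentence of
Theorem~\ref{thm:qre}. So are the ways in which assumptions (A2)--(A4) are used
and the idea of reading the response function off the strategy. Indeed, reweighted
logit agrees with their response function at all payoffs that arise in
equilibrium, as any rationalization must. Our contribution is the route through a
benchmark response. Its ingredients are familiar: the curve we draw is a
probability--probability plot \citep{Wilk1968}, and increasing transformations of
probabilities that fix one-half appear in \citet{Quiggin1982}, where they act on
lotteries.

\section{The games, equilibrium, and characterization}
\label{sec:main}

We recall the model of FG and then give the proofs. From analysis we need only the
intermediate value theorem and the fact that a continuous, strictly increasing
function on an interval has a continuous inverse.

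\subsection{Binary-action games with a continuum of types}

Each player in a symmetric Bayesian game has a type $x\in\mathcal X:=[0,1]$ and
chooses action $0$ or $1$. A strategy is a measurable function
$\sigma:\mathcal X\to[0,1]$ giving each type's probability of action~$1$. The set
$\Sigma$ of strategies carries the $L^1$ distance. When all opponents use
$\sigma$, type $x$ has expected payoffs
$\bar u_x(\sigma)=(\bar u^1_x(\sigma),\bar u^0_x(\sigma))$, with difference
$\Delta\bar u_x(\sigma):=\bar u^1_x(\sigma)-\bar u^0_x(\sigma)$. The game enters
the analysis only through these payoffs.

For payoff vectors $v=(v^1,v^0)$ and $z=(z^1,z^0)$, write $v\prec z$ if
$v^1\le z^1$, $v^0\ge z^0$, and $v\ne z$. Thus $z$ is more favorable to action~$1$
than $v$ is. ``Increasing'' means weakly increasing. In this notation, FG's
assumptions are as follows.

\begin{enumerate}[label=(A\arabic*)]
\item \textbf{Continuity}: The map $(x,\sigma)\mapsto\bar u_x(\sigma)$ is
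continuous.
\item \textbf{Payoff-responsiveness}: If $\sigma$ is not increasing, some types
$x,x'$ have $\sigma(x)>\sigma(x')$ and $\bar u_x(\sigma)\prec\bar u_{x'}(\sigma)$.
\item \textbf{Payoff-monotonicity}: If $\sigma$ is increasing, then
$\bar u_x(\sigma)\prec\bar u_{x'}(\sigma)$ whenever $x<x'$.
\item \textbf{Non-triviality}: If $\sigma>1/2$ everywhere, some type has
$\Delta\bar u_x(\sigma)<0$. If $\sigma<1/2$ everywhere, some type has
$\Delta\bar u_x(\sigma)>0$.
\end{enumerate}

Strategies that differ at a single type are at distance zero, so by (A1) they give
every type the same payoffs.

\subsection{Quantal response equilibrium}

A response function $Q:\mathbb R^2\to[0,1]$ assigns a probability of action~$1$ to
each payoff vector. It is \emph{regular} if it satisfies four axioms.

\begin{enumerate}[label=(R\arabic*)]
\item \textbf{Interiority}: $0<Q<1$.
\item \textbf{Continuity}: $Q$ is continuous.
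\item \textbf{Responsiveness}: $Q(v)<Q(z)$ whenever $v\prec z$.
\item \textbf{Monotonicity}: $Q(v)>1/2$ if and only if $v^1>v^0$.
\end{enumerate}

Symmetric QRE adds two more.

\begin{enumerate}[label=(S\arabic*)]
\item \textbf{Translation invariance}: $Q(v)$ depends only on $v^1-v^0$.
\item \textbf{Label independence}: $Q(v^0,v^1)=1-Q(v^1,v^0)$.
\end{enumerate}

The logit response $L(v):=1/(1+e^{v^0-v^1})$ satisfies all six.

\begin{definition}
A response function $Q$ \emph{supports} $\sigma$ if
$\sigma(x)=Q(\bar u_x(\sigma))$ for every $x\in\mathcal X$. A strategy is a
\emph{QRE} if some regular $Q$ supports it, and a \emph{sym-QRE} if some regular
$Q$ satisfying (S1)--(S2) supports it.
\end{definition}

\begin{definition}
A \emph{reweighting} is an increasing homeomorphism $w:[0,1]\to[0,1]$ with
$w(1/2)=1/2$.
\end{definition}

If $Q$ is regular and $w$ is a reweighting, then $w\circ Q$ is regular. This is
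because $w$ is continuous, preserves strict inequalities, and fixes $0$, $1/2$,
and $1$.

\subsection{Characterization}

We begin with the shape of a response, which is all that the two directions need
to share.

\begin{lemma}\label{lem:shape}
Assume (A1) and (A3). Let $\sigma$ be increasing and $Q$ regular. Then
$\tau(x):=Q(\bar u_x(\sigma))$ is continuous and strictly increasing, with values
in $(0,1)$, and $\tau(x)-1/2$ has the same sign (negative, zero, or positive) as
$\Delta\bar u_x(\sigma)$.
\end{lemma}

\begin{proof}
Continuity follows from (A1) and (R2), strict monotonicity from (A3) and (R3), and
the range from (R1). By (R4), $Q>1/2$ exactly where $v^1>v^0$. Hence $Q=1/2$ where
$v^1=v^0$, by (R2), and $Q<1/2$ where $v^1<v^0$, by (R3).
\end{proof}

\begin{theorem}\label{thm:qre}
Under (A1)--(A4), the QRE are exactly the strategies $\sigma$ such that
(i)~$\sigma$ is continuous and strictly increasing, (ii)~$0<\sigma<1$, and
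(iii)~exactly one type $\tilde x\in(0,1)$ has $\sigma(\tilde x)=1/2$ and
$\Delta\bar u_{\tilde x}(\sigma)=0$. Moreover, given any regular $Q_0$, every QRE
is supported by $w\circ Q_0$ for some reweighting $w$.
\end{theorem}

\begin{proof}
\emph{Only if}: Let a regular $Q$ support $\sigma$. By (R3), no pair of types is
as in (A2), so $\sigma$ is increasing. Lemma~\ref{lem:shape}, with $\tau=\sigma$,
gives (i) and (ii) and shows that $\sigma(x)-1/2$ has the sign of
$\Delta\bar u_x(\sigma)$. Suppose $\sigma(0)\ge1/2$. Then $\sigma>1/2$ on $(0,1]$,
and the value at $0$ does not affect payoffs, so (A4) gives a type with
$\Delta\bar u_x(\sigma)<0$. For that type $\sigma(x)<1/2\le\sigma(0)$, which is
impossible. Thus $\sigma(0)<1/2$, and likewise $\sigma(1)>1/2$. So $\sigma$ equals
$1/2$ at exactly one type, which is interior and indifferent.

\emph{If}: Let $\sigma$ satisfy (i)--(iii). Take any regular $Q_0$, such as $L$,
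and put $\tau(x):=Q_0(\bar u_x(\sigma))$. By Lemma~\ref{lem:shape} and (i)--(iii),
the path $x\mapsto(\tau(x),\sigma(x))$ lies in the open unit square, is continuous
and strictly increasing in both coordinates, and passes through $(1/2,1/2)$ at
$\tilde x$. Join its first point to $(0,0)$ and its last point to $(1,1)$ by line
segments (Figure~\ref{fig:w}). Along the resulting curve, each coordinate rises
continuously and strictly from $0$ to $1$, so the curve is the graph of a
reweighting $w$. Then $w\circ Q_0$ is regular, and it supports $\sigma$ because
$w(\tau(x))=\sigma(x)$ for all $x$.
\end{proof}

\begin{figure}[!ht]
\centering
\begin{tikzpicture}[scale=5]
\draw (0,0) rectangle (1,1);
\draw[gray,dotted] (0.5,0)--(0.5,1) (0,0.5)--(1,0.5);
\draw[thick,dashed] (0,0)--(0.25,0.12) (0.85,0.72)--(1,1);
\draw[very thick] (0.25,0.12) .. controls (0.38,0.16) and (0.44,0.40) .. (0.5,0.5)
  .. controls (0.56,0.60) and (0.72,0.68) .. (0.85,0.72);
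\fill (0.25,0.12) circle (0.012) node[above left] {\footnotesize $x=0$};
\fill (0.5,0.5) circle (0.012) node[below right] {\footnotesize $x=\tilde x$};
\fill (0.85,0.72) circle (0.012) node[above left] {\footnotesize $x=1$};
\node[below] at (0.5,0) {$\tau(x)$};
\node[left] at (0,0.5) {$\sigma(x)$};
\node[below left] at (0,0) {\footnotesize $0$};
\node[below] at (1,0) {\footnotesize $1$};
\node[left] at (0,1) {\footnotesize $1$};
\end{tikzpicture}
\caption{The reweighting $w$}
\label{fig:w}
\smallskip
\begin{minipage}{.85\linewidth}
\small\emph{Notes}: The solid path plots a strategy against the benchmark response
to it. The dashed segments complete the graph of $w$.
\end{minipage}
\end{figure}

This completes the proof of the main theorem. Its counterpart for sym-QRE (FG,
Theorem~2) follows by reflecting one half of the same curve through the center of
the square.

\begin{theorem}\label{thm:sym}
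Under (A1)--(A4), the sym-QRE are exactly the strategies $\sigma$ that satisfy
(i)--(iii) and (iv) for all types $x,x'$,
\[
\sigma(x)+\sigma(x')=1\iff\Delta\bar u_x(\sigma)+\Delta\bar u_{x'}(\sigma)=0.
\]
\end{theorem}

\begin{proof}
If $Q$ satisfies all six axioms, then $Q(v)=Q(v^1-v^0,0)$ and
$1-Q(z)=Q(z^0-z^1,0)$, and $Q(\cdot,0)$ is injective. Therefore
\begin{equation}\label{eq:sym}
Q(v)+Q(z)=1\iff(v^1-v^0)+(z^1-z^0)=0.
\end{equation}

\emph{Only if}: Combine Theorem~\ref{thm:qre} with \eqref{eq:sym}.

\emph{If}: Construct $\tau$ and $w$ as above with $Q_0=L$, and let
$J:=\tau(\mathcal X)$. By \eqref{eq:sym} for $L$ and by (iv), $w(p)+w(1-p)=1$
whenever $p$ and $1-p$ both lie in $J$. The point $1/2$ divides the interval $J$
into two arms. Let $\hat w:=w$ on the half of $[0,1]$ containing the longer arm
(either half in case of a tie), and let $\hat w(p):=1-w(1-p)$ on the other half.
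Then $\hat w$ is a reweighting with $\hat w(p)+\hat w(1-p)=1$ for all $p$, so
$\hat w\circ L$ satisfies all six axioms. If $p$ lies in the shorter arm, then
$1-p$ lies in the longer one, so $\hat w(p)=w(p)$. Thus $\hat w=w$ on $J$, and
$\hat w\circ L$ supports $\sigma$.
\end{proof}

\subsection{Identification}

FG's identification result (their Theorem~3) is now immediate. For a QRE $\sigma$,
let $V(\sigma)$ be the set of vectors $v$ such that
$v^1-v^0=\Delta\bar u_x(\sigma)$ for some type $x$. By (A3) this type is unique,
and we call it $x(v)$.

\begin{theorem}\label{thm:id}
Under (A1)--(A4), every QRE $\sigma$ is supported by a regular $Q$ satisfying
(S1), and every such $Q$ has $Q(v)=\sigma(x(v))$ on $V(\sigma)$.
\end{theorem}

\begin{proof}
For the first claim, take $Q=w\circ L$ from Theorem~\ref{thm:qre}. For the second,
$v$ and $\bar u_{x(v)}(\sigma)$ have the same payoff difference, so
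$Q(v)=Q(\bar u_{x(v)}(\sigma))=\sigma(x(v))$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

The regularity axioms survive any reweighting of choice probabilities. In the
games of FG, payoffs order the types along a line, and this freedom is enough to
turn one regular response into any strategy of the right shape. Whatever
parametric model one starts from, therefore, allowing an arbitrary reweighting
yields the entire nonparametric set of QRE.

\appendix
\section{Responsiveness in derivative form}
\label{app:derivatives}

Nothing above depends on this appendix. As printed in FG, responsiveness is the
condition
\begin{equation}\tag{R3$'$}
\frac{\partial Q(v)}{\partial v^1}>0>\frac{\partial Q(v)}{\partial v^0}
\quad\text{for all }v\in\mathbb R^2.
\end{equation}
Changing one coordinate at a time shows that (R3$'$) implies (R3). The necessity
parts of Theorems~\ref{thm:qre} and~\ref{thm:sym} therefore hold under (R3$'$) as
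well. The sufficiency parts do not.

\begin{example}
Let action~$1$ pay $x$ and action~$0$ pay $1/2$, regardless of what others do.
Then (A1)--(A4) hold, and $\sigma(x):=1/2+(x-1/2)^3$ satisfies (i)--(iv). Any $Q$
that supports $\sigma$ has $Q(x,1/2)=\sigma(x)$ on $[0,1]$. Hence
$\partial Q/\partial v^1=0$ at $(1/2,1/2)$, contrary to (R3$'$).
\end{example}

For translation-invariant responses, the same construction shows exactly what must
be added.

\begin{proposition}
Assume (A1)--(A4). A strategy $\sigma$ is supported by a regular $Q$ satisfying
(R3$\,'$) and (S1) if and only if (i)--(iii) hold and the function $g$ defined on
$[\Delta\bar u_0(\sigma),\Delta\bar u_1(\sigma)]$ by
$g(\Delta\bar u_x(\sigma))=\sigma(x)$ has a finite, positive derivative everywhere
(one-sided at the endpoints).
\end{proposition}

\begin{proof}
\emph{Only if}: Theorem~\ref{thm:qre} gives (i)--(iii), and $g(d)=Q(d,0)$ by (S1).

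\emph{If}: Construct $\tau$ and $w$ as in Theorem~\ref{thm:qre} with $Q_0=L$. On
$[a,b]:=\tau(\mathcal X)$ we have $w(p)=g(\log\frac{p}{1-p})$, which has a
positive derivative. Replace the two line segments by the arcs
\[
w(p)=w(a)\Big(\frac pa\Big)^{\alpha}\ \text{ on }[0,a],\qquad
w(p)=1-\big(1-w(b)\big)\Big(\frac{1-p}{1-b}\Big)^{\beta}\ \text{ on }[b,1],
\]
where $\alpha:=a\,w'(a+)/w(a)>0$ and $\beta:=(1-b)\,w'(b-)/(1-w(b))>0$, with
$w'(a+)$ and $w'(b-)$ the one-sided derivatives from within $[a,b]$. The slopes
match at $a$ and $b$, so the new $w$ is a reweighting with $w'>0$ on $(0,1)$. Then
$w\circ L$ is regular, satisfies (S1), supports $\sigma$, and satisfies (R3$'$) by
the chain rule.
\end{proof}

\end{document}
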